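\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\SS{\mathbb{S}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\Db{\overline{\mathcal{D}}}
\def\HH{\mathcal{H}}
\def\I{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\m{\mathfrak{m}}
\def\ti{\mathfrak{t}}
\newcommand{\BONE}{\mathds 1}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\gr}{gr}
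\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Cohomology and homotopy of spaces of commuting pairs]
{On the cohomology and rational homotopy of spaces of commuting pairs in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple compact connected Lie group of rank $r$, and let $\Hom(\Z^2,G)_{\BONE}$ be the component of the trivial homomorphism in the space of commuting pairs. We compute the complex cohomology ring of this formal space for every $G$. It is a twisted $r$-th symmetric power of the cohomology of $\Hom(\Z^2,SU(2))$, and the twist is determined by the Milnor algebra $M_G$ of the simple singularity attached to the Dynkin diagram of $G$. Consequently the Poincar\'e polynomial is a specialization of a single Macdonald polynomial. As an application we show that, for all $n\geqslant 2$, the homotopy Lie algebra of $\Hom(\Z^n,G)_{\BONE}$ maps onto that of $\Hom(\Z^n,SU(2))$ tensored with $M_G$, and that the multiplication of $M_G$ is given by Whitehead products in the space of commuting pairs.
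\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. The commuting $n$-tuples in $G$ form a subspace $\Hom(\Z^n,G)\subseteq G^n$, and we write $\Hom(\Z^n,G)_{\BONE}$ for the path--component of the trivial tuple. Throughout this article cohomology has complex coefficients. When $n=1$ the space is $G$ itself, and its cohomology is an exterior algebra with one generator for each exponent of $W$. Our purpose is to prove the corresponding structure theorem for $n=2$.

The homotopy theory of these spaces goes back to Adem and Cohen \cite{AC}. Baird \cite{Baird} identified their cohomology with the ring of invariants $H^\ast(G/T\times T^n)^W$, and Ramras and Stafa \cite{RS} deduced a formula for the Poincar\'e polynomial as a sum over $W$. Generators in the classical types were studied by Kishimoto and Takeda \cite{KT}, and for $n=2$ a generating set is provided by the work of Atiyah and Bott \cite{AB}. The relations are harder to find. Takeda \cite{Takeda} determined the ring for commuting pairs in the groups of rank two, and Gritschacher \cite{Gr} recently determined the equivariant cohomology ring for commuting pairs in $GL_m(\C)$. On the side of homotopy groups, Adem, G\'omez and Gritschacher \cite{AGG} proved that if $G$ is simply--connected and simple, then $\pi_2(\Hom(\Z^2,G))$ is infinite cyclic and is carried by a subgroup $SU(2)$.

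We show that, over $\C$, the group $SU(2)$ governs the space of commuting pairs in \emph{all} degrees. The only other ingredient comes from singularity theory.

Suppose that $G$ is simple, of rank $r$ and Coxeter number $h$. Let $M_G$ be the graded algebra listed in Table \ref{table:milnor}. In types $\mathsf A$, $\mathsf D$, $\mathsf E$ it is the Milnor algebra of the simple singularity $f$ of the same name. In types $\mathsf B$, $\mathsf C$, $\mathsf F$ it is the local algebra of one of Arnold's boundary singularities. It has dimension $r$, with one basis element of degree $2e-2$ for each exponent $e$.

\begin{table}[b]
\centering
\small
\def\arraystretch{1.35}
\begin{tabular}{|c||c|c|c|c|c|} \hline
type & $h$ & $f$ & $M_G$ & $|x|,\ |y|$ & $\mu$ \\ \hline\hline
$\mathsf A_r$ & $r+1$ & $x^{r+1}$ & $\C[x]/(x^r)$ & $2$ & $(r)$\\ \hline
$\mathsf B_r,\mathsf C_r$ & $2r$ & $x^{r}$ & $\C[x]/(x^r)$ & $4$ & $(r)$\\ \hline
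$\mathsf G_2$ & $6$ & & $\C[x]/(x^2)$ & $8$ & $(2)$\\ \hline
$\mathsf D_r$ & $2r-2$ & $x^{r-1}+xy^2$ & $\C[x,y]/(xy,\,y^2+(r-1)x^{r-2})$ & $4,\ 2r-4$ & $(r-1,1)$\\ \hline
$\mathsf F_4$ & $12$ & $x^2+y^3$ & $\C[x,y]/(x^2,y^2)$ & $12,\ 8$ & $(2,2)$\\ \hline
$\mathsf E_6$ & $12$ & $x^4+y^3$ & $\C[x,y]/(x^3,y^2)$ & $6,\ 8$ & $(3,3)$\\ \hline
$\mathsf E_7$ & $18$ & $x^3y+y^3$ & $\C[x,y]/(x^2y,\,x^3+3y^2)$ & $8,\ 12$ & $(5,2)$\\ \hline
$\mathsf E_8$ & $30$ & $x^5+y^3$ & $\C[x,y]/(x^4,y^2)$ & $12,\ 20$ & $(4,4)$\\ \hline
\end{tabular}
\vspace{8pt}
\caption{The algebra $M_G$, the degrees of its generators, and the partition $\mu$ ($r\geqslant 2$ in types $\mathsf B,\mathsf C$ and $r\geqslant 4$ in type $\mathsf D$).} \label{table:milnor}
\end{table}

For a commutative algebra $A$ let $P_k(A)$ be the quotient of $A^{\otimes k}$ by the largest ideal contained in the kernel of the projection $A^{\otimes k}\to\Lambda^kA$. The symmetric group $\Sigma_k$ acts on it. Let $V$ be the graded vector space with basis $a,b,c$ of degrees $3,3,2$. This is the reduced cohomology of $\Hom(\Z^2,SU(2))$.

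\begin{theorem}[Theorem \ref{thm:main}] \label{thm:mainintro}
Let $G$ be a simple compact connected Lie group of rank $r$. There are isomorphisms of graded algebras
\begin{align*}
H^\ast(\Hom(\Z^2,G)_{\BONE})&\cong \bigoplus_{k=0}^r\big(P_k(M_G)\otimes V^{\otimes k}\big)_{\Sigma_k}\\
&\cong \big(P_r(M_G)\otimes H^\ast(\Hom(\Z^2,SU(2)))^{\otimes r}\big)^{\Sigma_r}\,.
\end{align*}
\end{theorem}

The first line exhibits the ring as an explicit quotient of the free graded commutative algebra on $M_G\otimes V$. Since the space is formal, this determines its homotopy type over $\C$. For an arbitrary compact connected group, Baird's theorem shows that the ring is the tensor product of the rings of the simple factors and of $H^\ast(Z^2)$, where $Z$ is the identity component of the center. Thus the theorem covers every compact connected Lie group. When $M_G$ has one generator the relations take a particularly simple form.

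\begin{corollary}[Corollary \ref{cor:presentation}]
Suppose that $G$ has type $\mathsf A_r$, $\mathsf B_r$, $\mathsf C_r$ or $\mathsf G_2$. Then $H^\ast(\Hom(\Z^2,G)_{\BONE})$ is generated by the coefficients of three polynomials
\[
a(z)=\sum_{i=1}^ra_iz^i,\qquad b(z)=\sum_{i=1}^rb_iz^i,\qquad c(z)=\sum_{i=1}^rc_iz^i\,,
\]
with $a_i,b_i$ odd and $c_i$ even, subject only to the condition that every monomial in $a(z)$, $b(z)$ and $c(z)$ has degree at most $r$ in $z$.
\end{corollary}

The Betti numbers are those of the module of $W$-invariant double differential forms on the Lie algebra of $T$. Extending Solomon's theorem \cite{Solomon}, Reiner and Shepler \cite{ReSh} described the part of this module in which one of the two form degrees is one. Reiner, Shepler and Sommers \cite{RSS} proved product formulas for its whole Hilbert series in the coincidental types, which among Weyl groups are the four types of the corollary. We obtain a formula which holds in all types.

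\begin{theorem}[Theorem \ref{thm:macdonald}]
Let $\widetilde H_\mu$ be the modified Macdonald polynomial of the partition $\mu$ in Table \ref{table:milnor}. The Poincar\'e polynomial of $\Hom(\Z^2,G)_{\BONE}$ is
\[
\sum_{i+j+k+l=r}q^{3j+3k+2l}\,\big\langle \widetilde H_\mu(q^{|x|},q^{|y|}),\ \mathrm h_i\mathrm e_j\mathrm e_k\mathrm h_l\big\rangle\,,
\]
where $\mathrm h_i$ and $\mathrm e_j$ are the complete and elementary symmetric functions.
\end{theorem}

Next we turn to homotopy groups. For simply--connected $G$ let
\[
L_n(G):=\pi_\ast(\Omega\Hom(\Z^n,G)_{\BONE})\otimes\C
\]
be the homotopy Lie algebra. For example, $L_2(SU(2))$ is free on three generators.

\begin{theorem}[Theorem \ref{thm:current}] \label{thm:currentintro}
Let $G$ be simply--connected and simple. For every $n\geqslant 2$ there is a surjective homomorphism of Lie algebras
\[
L_n(G)\to L_n(SU(2))\otimes M_G\,.
\]
It preserves degrees if $\ell\otimes p$ is given degree $|\ell|+k(2h-4)-|p|$, where $k$ is the bracket length of $\ell$.
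\end{theorem}

For $n=2$ the Milnor algebra can be read off from the homotopy groups. Let $i_1,i_2\co G\to\Hom(\Z^2,G)$ be the inclusions of the two axes.

\begin{theorem}[Theorem \ref{thm:whitehead}]
Let $G$ be simply--connected and simple. There is a linear isomorphism $\kappa\co\pi_\ast(G)\otimes\C\to M_G$ such that a sum of Whitehead products $\sum_j[i_1\xi_j,i_2\zeta_j]$ vanishes in $\pi_\ast(\Hom(\Z^2,G))\otimes\C$ if and only if $\sum_j\kappa(\xi_j)\kappa(\zeta_j)=0$.
\end{theorem}

The proofs rest on two known results. The first is the identification, due to Brieskorn, Arnold and Slodowy, of the orbit space of $W$ with the base of the versal deformation of $f$. We use the critical values as local coordinates on this space, as in the work of Saito \cite{Saito} and Dubrovin \cite{Dubrovin}; an earlier appearance of $M_G$ in the invariant theory of $W$ is Givental's description of the convolution of invariants \cite{Givental}. The second is Haiman's $n!$ theorem \cite{Haiman}. The new step that joins them is a flat family of algebras over the Hilbert scheme of points in the plane (Theorem \ref{thm:flat}). Our methods give no information about torsion, for which see \cite{KT2,GH}.\medskip

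The plan of the article is the following. Section \ref{sec:invariants} recalls Baird's theorem and the formality of $\Hom(\Z^n,G)_{\BONE}$. In Section \ref{sec:family}, which is purely algebraic, we construct the flat family. In Section \ref{sec:pairs} we identify the equivariant cohomology of the space of commuting pairs with a pullback of this family and prove Theorem \ref{thm:mainintro}. Section \ref{sec:computations} contains the explicit relations and the Poincar\'e polynomials, and Section \ref{sec:homotopy} contains the applications to homotopy groups.

\section{Invariants of the Weyl group} \label{sec:invariants}

From now on $G$ is simple. Let $\ti$ be the complexified Lie algebra of $T$, and put
\[
S:=\C[\ti]=H^\ast(BT)\,,\qquad R:=S^W=H^\ast(BG)\,.
\]
Linear functions have degree $2$. The ring $R$ is polynomial, $S$ is free over $R$, and $H^\ast(G/T)=S/\m S$, where $\m\subseteq R$ is the ideal of elements of positive degree. We write $\Delta\in R$ for the product of all the roots. The map $\ti\to\ti/W=\Spec R$ is an \'etale Galois covering away from the discriminant $\{\Delta=0\}$.

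Define
\[
\I_n:=(S\otimes H^\ast(T^n))^W\,.
\]
This is a graded summand of a free $R$-module, so it is free. Its rank is $2^{nr}$. Baird proved that the conjugation map $G/T\times_WT^n\to\Hom(\Z^n,G)_{\BONE}$ induces an isomorphism in cohomology \cite[Theorem 4.3]{Baird}. The map is $G$-equivariant, and therefore
\begin{equation}\label{eq:baird}
H^\ast_G(\Hom(\Z^n,G)_{\BONE})\cong\I_n\,,\qquad H^\ast(\Hom(\Z^n,G)_{\BONE})\cong\I_n/\m\I_n\,.
\end{equation}

Since $H^\ast(T)=\Lambda(\ti^\ast)$, we may regard $S\otimes H^\ast(T^n)$ as the $n$-th tensor power over $S$ of the algebra of polynomial differential forms on $\ti$. Let $d_j\co S\to S\otimes H^\ast(T^n)$ be the exterior derivative with values in the $j$-th factor. It has degree $-1$ and maps $R$ into $\I_n$. For $n=1$, Solomon's theorem \cite{Solomon} says that $\I_1$ is the exterior algebra over $R$ on the module of differentials $\Omega^1_R$.

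The next lemma is a standard consequence of Baird's theorem. We give the argument because we need its naturality.

\begin{lemma}\label{lem:formal}
The space $\Hom(\Z^n,G)_{\BONE}$ is formal over $\C$, compatibly with the maps $i_1,i_2\co G\to\Hom(\Z^2,G)_{\BONE}$.
\end{lemma}
\begin{proof}
The canonical connection on $G\to G/T$ gives a $W$-equivariant Chern--Weil homomorphism from $S$ to the complex de Rham algebra $\Omega^\ast_{\mathrm{dR}}(G/T)$. Homogeneous generators $t_1,\dots,t_r$ of $R$ map to exact $W$-invariant forms, and by averaging these have $W$-invariant primitives. If $C$ is the Koszul complex of $t_1,\dots,t_r$ over $S$, we obtain $W$-equivariant quasi-isomorphisms of differential graded algebras
\[
\Omega^\ast_{\mathrm{dR}}(G/T)\leftarrow C\to S/\m S\,.
\]
Tensor with $H^\ast(T^n)$, viewed as the translation invariant forms on $T^n$, and take $W$-invariants. This connects $\Omega^\ast_{\mathrm{dR}}(G/T\times_WT^n)$ with its cohomology. All these maps, and Baird's map, are natural for the coordinate inclusions $T\to T^2$.
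\end{proof}

\section{A flat family of algebras} \label{sec:family}

In this section only the parity of the grading matters: $a,b\in V$ are odd, while $c\in V$ and all commutative rings are even. The symbol $\Sym$ denotes the free graded commutative algebra, and symmetric groups act on tensor powers with Koszul signs.

\subsection{The algebras $P_k(A)$ and $N(A)$}

Let $A$ be a commutative algebra of dimension $r$ over a field $K\supseteq\C$. Write $\alt\co A^{\otimes k}\to\Lambda^kA$ for the projection, and put
\[
J_k:=\{g\in A^{\otimes k}\mid \alt(gg')=0\text{ for all }g'\in A^{\otimes k}\}\,,\qquad P_k(A):=A^{\otimes k}/J_k\,.
\]
Then $P_1(A)=A$, and $P_k(A)=0$ for $k>r$. The ideal $J_k$ is stable under $\Sigma_k$, and $J_k\otimes A\subseteq J_{k+1}$. Hence
\[
N(A):=\bigoplus_{k=0}^r N_k(A)\,,\qquad N_k(A):=\big(P_k(A)\otimes V^{\otimes k}\big)_{\Sigma_k}\,,
\]
is a quotient algebra of $\Sym(A\otimes V)$. We call $k$ the \emph{word length}. We make $\C\oplus V$ into an algebra by declaring $V\cdot V=0$.

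\begin{example}\label{ex:split}
Let $A=K^r$. Every ideal of $A^{\otimes k}$ is spanned by primitive idempotents, and these are indexed by $k$-tuples in $\{1,\dots,r\}$. Thus $J_k$ is spanned by the idempotents with a repeated index. It follows that $P_r(A)$ is the regular representation of $\Sigma_r$, and that $N(A)=K\otimes(\C\oplus V)^{\otimes r}$.
\end{example}

\begin{lemma}\label{lem:partial}
For $k\leqslant r$ the map $g\mapsto g\otimes1$ induces an isomorphism $P_k(A)\cong P_r(A)^{\Sigma_{r-k}}$. Moreover, there is an isomorphism of algebras
\[
N(A)\cong\big(P_r(A)\otimes(\C\oplus V)^{\otimes r}\big)^{\Sigma_r}\,.
\]
\end{lemma}
\begin{proof}
We have $\alt((g\otimes1)(g'\otimes g''))=\alt(gg')\wedge\alt(g'')$, and the pairing $\Lambda^kA\otimes\Lambda^{r-k}A\to\Lambda^rA$ is perfect. So $g\in J_k$ if and only if $g\otimes 1\in J_r$, which gives injectivity.

For $p\in A$ let $p^{(i)}\in A^{\otimes r}$ be $p$ placed in the $i$-th factor. Symmetric tensors are spanned by pure powers. By Newton's identities, $(A^{\otimes r})^{\Sigma_{r-k}}$ is therefore generated over $A^{\otimes k}$ by the sums $\sum_{i>k}p^{(i)}$. The full sum $\sum_{i=1}^rp^{(i)}$ acts on $\Lambda^rA$ by the trace of $p$, so it is a scalar modulo $J_r$. This gives surjectivity.

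For the last claim, send $p\otimes v$ to $\sum_ip^{(i)}\otimes v^{(i)}$. Since $V\cdot V=0$, in word length $k$ this is a non-zero multiple of symmetrization over $\Sigma_r$. The summand of $(\C\oplus V)^{\otimes r}$ with $k$ factors in $V$ is induced from $\Sigma_k\times\Sigma_{r-k}$, and the claim follows by Frobenius reciprocity.
\end{proof}

Identify a partition $\mu$ of $r$ with its diagram $\{(i,j)\mid j\geqslant 0,\ 0\leqslant i<\mu_{j+1}\}$. Let
\[
A_\mu:=\C[x,y]/(x^iy^j\mid (i,j)\notin\mu)\,,\qquad \delta_\mu:=\det\big(x_l^iy_l^j\big)_{1\leqslant l\leqslant r,\ (i,j)\in\mu}\,.
\]

\begin{theorem}[Haiman \cite{Haiman}]\label{thm:haiman}
The quotient of $\C[x_1,y_1,\dots,x_r,y_r]$ by the ideal of all $g$ with $g(\partial)\delta_\mu=0$ has dimension $r!$. Its bigraded Frobenius characteristic is the modified Macdonald polynomial $\widetilde H_\mu(q,t)$, where $q$ and $t$ record the degrees in $x$ and $y$.
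\end{theorem}

This quotient is $P_r(A_\mu)$. Indeed, evaluation on monomials shows that the functional $\C[x,y]^{\otimes r}\to\Lambda^rA_\mu\cong\C$ is a non-zero multiple of $g\mapsto (g(\partial)\delta_\mu)(0)$.

Let $\HH$ be the Hilbert scheme of $r$-dimensional quotients of $\C[x,y]$, and let $\A$ be the tautological bundle of algebras on it. The variety $\HH$ is smooth and irreducible of dimension $2r$ \cite{Fogarty}. The quotients supported at exactly $s$ points form a subset of dimension $r+s$ \cite{Briancon}. The case $k=r$ of the next proposition is Haiman's description of the Procesi bundle.

\begin{proposition}\label{prop:bundle}
For every $k$ there is a quotient bundle $\PP_k$ of $\A^{\otimes k}$ whose fiber at each point $A$ of $\HH$ is $P_k(A)$. Each $P_r(A)$ is the regular representation of $\Sigma_r$.
\end{proposition}
\begin{proof}
The space $P_k(A)$ is the image of the fiber at $A$ of the bundle map
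\[
\A^{\otimes k}\to\Hom(\A^{\otimes k},\Lambda^k\A)\,,\qquad g\mapsto\alt(g\,\cdot\,)\,.
\]
We must show that this map has constant rank. Let $k=r$. By Example \ref{ex:split} the rank is $r!$ on a dense open set, so it is at most $r!$ everywhere. The locus where it is smaller is closed and stable under rescaling $x$ and $y$. If it were non-empty, then by passing to an initial ideal we would find some $A_\mu$ in it, contrary to Theorem \ref{thm:haiman}. So the rank is constant. As $\HH$ is connected, all the $P_r(A)$ are isomorphic as representations. The case $k<r$ now follows from Lemma \ref{lem:partial}, and the case $k>r$ is trivial.
\end{proof}

\subsection{A deformation}

Let $\OO$ be a commutative $\C$-algebra, let $\A$ be a commutative $\OO$-algebra which is free of rank $r$, and let $u\in\A$. Put $\A^\vee=\Hom_\OO(\A,\OO)$ and
\[
Q:=\Sym_\OO(\A^\vee\otimes V)\,.
\]
The identity of $\A$, regarded as an element of $\A\otimes_\OO\A^\vee$, can be tensored with $a$, $b$ or $c$. This gives three elements $\alpha,\beta,\gamma\in\A\otimes_\OO Q$. The first two are odd, so $\alpha^2=\beta^2=0$. By the \emph{components} of an element of $\A\otimes_\OO Q$ we mean its coordinates in a basis of $\A$.

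\begin{definition}
Let $\D=\D(\A,u)$ be the quotient of $Q$ by the ideal generated by the components of
\begin{equation}\label{eq:relations}
\alpha\beta-u\gamma\,,\qquad\alpha\gamma\,,\qquad\beta\gamma\,,\qquad\gamma^2\,.
\end{equation}
If $\OO$ is a domain and $\A$ is generically \'etale, let $\Db=\Db(\A,u)$ be the quotient of $\D$ by its $\OO$-torsion. We filter both algebras by word length, and write $\Db_{\leqslant k}$ for the image of $\bigoplus_{j\leqslant k}\Sym^j_\OO(\A^\vee\otimes V)$.
\end{definition}

The construction $\D$ commutes with base change, and it takes products of algebras to tensor products. If $\A=\OO$, then $\D$ is free on $1,\alpha,\beta,\gamma$, and $\gr\D=\OO\otimes(\C\oplus V)$. Consequently $\D$ is locally free of rank $4^r$ wherever $\A$ is \'etale, and there $\D=\Db$.

We will use repeatedly that two torsion free quotients of $Q$ are equal if they agree over the fraction field. It implies the following.

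\begin{lemma}\label{lem:basechange}
Suppose that $\Db(\A,u)$ is projective. Let $\OO\to\OO'$ be a homomorphism to a domain such that $\A\otimes_\OO\OO'$ is generically \'etale. Then $\Db(\A,u)\otimes_\OO\OO'=\Db(\A\otimes_\OO\OO',u)$.
\end{lemma}
\begin{proof}
Both sides are torsion free quotients of $Q\otimes_\OO\OO'$. The generic point of $\Spec\OO'$ maps into the \'etale locus of $\A$, so both agree with $\D\otimes_\OO\OO'$ at that point.
\end{proof}

The one computation we need is the case of rank two.

\begin{lemma}\label{lem:ranktwo}
Let $\OO$ be a domain and $\A=\OO[x]/(x^2-\epsilon)$ with $\epsilon\neq0$. Then $\gr\Db(\A,u)$ is a free $\OO$-module for every $u\in\A$.
\end{lemma}
\begin{proof}
Write $\xi=\xi_0+\xi_1x$ for $\xi\in\{\alpha,\beta,\gamma,u\}$. For all $\xi,\zeta\in\{\alpha,\beta,\gamma\}$ the relations (\ref{eq:relations}) give
\begin{equation}\label{eq:ranktwo}
\xi_0\zeta_0=-\epsilon\,\xi_1\zeta_1\,,\qquad \xi_0\zeta_1=-\xi_1\zeta_0\qquad\text{in }\gr\Db\,.
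\end{equation}
Thus $\gr_2\Db$ is spanned by the nine elements
\[
\alpha_1\beta_1,\ \ \alpha_1\gamma_1,\ \ \beta_1\gamma_1,\ \ \gamma_1^2,\ \ \alpha_0\alpha_1,\ \ \beta_0\beta_1,\ \ \alpha_0\beta_1,\ \ \alpha_0\gamma_1,\ \ \beta_0\gamma_1\,.
\]
We claim that $\gr_3\Db=0$. Let $\xi,\zeta,\chi\in\{\alpha,\beta,\gamma\}$. Three applications of the second relation in (\ref{eq:ranktwo}) give
\[
\xi_0\zeta_1\chi_1=-\xi_1\zeta_0\chi_1=\xi_1\zeta_1\chi_0=-\xi_0\zeta_1\chi_1\,,
\]
so this product vanishes. Together with the first relation, this shows that $\gr_3\Db$ is spanned by $\alpha_1\gamma_1^2$, $\beta_1\gamma_1^2$, $\gamma_1^3$ and $\alpha_1\beta_1\gamma_1$.

Since $\Db$ is torsion free, we may evaluate these four products over a field containing $\OO$ and $\sqrt\epsilon$. There $\A$ splits, and for each sign the elements $\xi_\pm=\xi_0\pm\sqrt\epsilon\,\xi_1$ satisfy (\ref{eq:relations}). Using $\xi_1=(\xi_+-\xi_-)/(2\sqrt\epsilon)$ we find
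\[
\gamma_1^2=-\frac{\gamma_+\gamma_-}{2\epsilon}\,,\qquad
\alpha_1\beta_1\gamma_1=\frac{(u_--u_+)\gamma_+\gamma_-}{8\epsilon\sqrt\epsilon}=\frac{u_1}{2}\,\gamma_1^2\,.
\]
The element $\gamma_+\gamma_-$ is annihilated by all the generators. So the first three products vanish and the fourth lies in $\Db_{\leqslant2}$, proving the claim.

Hence $\gr\Db$ is spanned by $1+6+9=16$ elements. It has rank $16$, so it is free.
\end{proof}

\subsection{Flatness over the Hilbert scheme}

Let $A\in\HH$ be a Gorenstein algebra, and choose an isomorphism of $A$-modules $A\cong A^\vee$. On a small affine neighbourhood $\HH'$ of $A$ the tautological bundle $\A$ is free and the isomorphism extends to $\A\cong\A^\vee$. We use it to identify $Q$ with $\Sym(\A\otimes V)$. Let $\OO$ be the coordinate ring of the total space $\HH'\times\C^r$ of $\A$. We keep the names $\A$ and $\PP_k$ for the pullbacks to $\OO$, and we let $u\in\A$ be the tautological element.

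\begin{theorem}\label{thm:flat}
The $\OO$-module $\Db(\A,u)$ is projective of rank $4^r$. Its fiber at the point $(A,0)$, as a quotient of $\Sym(A\otimes V)$, is $N(A)$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:bundle}, the module $\NN_k:=(\PP_k\otimes V^{\otimes k})_{\Sigma_k}$ is a projective quotient of $\Sym^k(\A\otimes V)$. Over an algebraic closure of the fraction field $K$ of $\OO$ the algebra $\A$ splits, and the identification $\A\cong\A^\vee$ sends the primitive idempotents to non-zero multiples of the dual basis. By Example \ref{ex:split}, $\gr_k\Db$ and $\NN_k$ agree over $K$. Therefore
\begin{equation}\label{eq:modtorsion}
\gr_k\Db/\textnormal{torsion}=\NN_k\,.
\end{equation}

We first show that $\gr\Db$ has no torsion at a prime $\mathfrak p\subseteq\OO$ of height one. This can be checked over the strict henselization $\OO'$ of $\OO_{\mathfrak p}$, which is a discrete valuation ring, faithfully flat over $\OO_{\mathfrak p}$. The image of $\mathfrak p$ in $\HH$ has codimension at most one, so the corresponding quotient of the polynomial ring is supported at $r$ or $r-1$ geometric points. By Hensel's lemma, $\A\otimes_\OO\OO'$ is a product of generically \'etale algebras of rank at most two. For each factor, $\gr\Db$ is free: this is clear in rank one, and in rank two it is Lemma \ref{lem:ranktwo} after completing the square. The tensor product of the algebras $\Db$ of the factors is then torsion free, so it equals $\Db\otimes_\OO\OO'$. Its filtration is the tensor product filtration, and its associated graded module is free.

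We now prove by induction on $k$ that $\gr_k\Db$ is torsion free. By (\ref{eq:modtorsion}) and the induction hypothesis, $\Db_{\leqslant k-1}$ is finitely generated and projective. Suppose that $e\in\Db_{\leqslant k}$ represents a torsion element of $\gr_k\Db$. By the preceding paragraph, $e$ lies in $(\Db_{\leqslant k-1})_{\mathfrak p}$ for every $\mathfrak p$ of height one. The ring $\OO$ is normal, so a finitely generated projective module is the intersection of these localizations. Hence $e\in\Db_{\leqslant k-1}$, as required.

Thus $\gr\Db=\bigoplus_{k\leqslant r}\NN_k$, and $\Db$ is projective of rank $4^r$. By Lemma \ref{lem:basechange} its restriction to the zero section $\HH'$ is $\Db(\A,0)$. When $u=0$ the relations (\ref{eq:relations}) are homogeneous in word length, so $\Db(\A,0)$ agrees with $\bigoplus_k\NN_k$ at the generic point of $\HH'$. Both are torsion free, hence they are equal. Taking the fiber at $A$ completes the proof.
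\end{proof}

\section{Commuting pairs in a simple group} \label{sec:pairs}

\subsection{The algebra of critical points}

The next proposition contains everything that we need from singularity theory.

\begin{proposition}\label{prop:unfolding}
There exist an evenly graded $R$-algebra $\A$, an element $u\in\A$ of degree $2h$, and an element $\omega\in\A\otimes_R\Omega^1_R$ with the following properties.
\begin{itemize}
\item[(i)] $\A$ is a quotient of $R[x,y]$, it is free of rank $r$ over $R$, and $\A/\m\A=M_G$.
\item[(ii)] The components of $\omega$ form a basis of $\Omega^1_R$.
\item[(iii)] The zero set of the norm of $u$ is $\{\Delta=0\}$.
\item[(iv)] $\A$ is \'etale over a general point of each component of $\{\Delta=0\}$, and $\omega=du$ wherever $\A$ is \'etale.
\end{itemize}
\end{proposition}
\begin{proof}
In type $\mathsf G_2$ choose linear coordinates $z_1,z_2$ on $\ti$ such that $R$ is generated by $t_1=z_1z_2$ and $t_2=(z_1^6+z_2^6)/2$. Put
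\[
\A=R[x]/(x^2-t_1^4)\,,\qquad u=t_2+t_1x\,,\qquad\omega=dt_2+3x\,dt_1\,.
\]
This algebra is \'etale where $t_1\neq0$, the two values of $u$ are $t_2\pm t_1^3$, and their product is $(z_1^6-z_2^6)^2/4$. All four properties follow.

In the other types let $f$ be the polynomial of degree $2h$ in Table \ref{table:milnor}. If $f$ does not involve $y$, omit $y$ in what follows. Let $\partial=\partial/\partial x$ in types $\mathsf A,\mathsf D,\mathsf E$, and let $\partial=x\,\partial/\partial x$ in types $\mathsf B,\mathsf C,\mathsf F$. Then $M_G=\C[x,y]/(\partial f,f_y)$. The monomials $x^iy^j$ with $(i,j)\in\mu$ form a basis $m_1,\dots,m_r$ of $M_G$, which we order so that $m_r=1$. Introduce variables $t_i$ of degree $2h-|m_i|>0$ and put
\[
F=f+\sum_it_im_i\,,\qquad \A=\C[t][x,y]/(\partial F,F_y)\,,\qquad u=[F]\,,\qquad\omega=\sum_im_i\,dt_i\,.
\]
Since $\partial f,f_y$ is a regular sequence, $\A$ is free over $\C[t]$ with basis $m_1,\dots,m_r$.

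We use the following classical theorem: there is an isomorphism of graded algebras $\C[t]\cong R$ under which $\{\Delta=0\}$ is the set of those $t$ for which $F=\partial F=F_y=0$ has a solution. In types $\mathsf A,\mathsf D,\mathsf E$ this is due to Brieskorn \cite{Brieskorn}, and in the other types to Arnold \cite{Arnold}; see Slodowy \cite[\S8]{Slodowy} for the graded statement. Types $\mathsf B_r$ and $\mathsf C_r$ have the same Weyl group, and there one can simply take $F=\prod_i(x-z_i^2)$. This gives (i), (ii) and (iii).

For $r=1$ we have $\A=R$. For $r>1$ the variables are among the $m_i$, and the fiber of $\A$ at $F=f-px-qy$ is reduced for general $p,q$. This follows from Sard's theorem in types $\mathsf A,\mathsf D,\mathsf E$, and by inspection in the other types. So the locus where $\A$ is not \'etale is cut out by a non-zero polynomial, and this polynomial does not involve $t_r$. The norm of $u$ is monic in $t_r$. Hence the two polynomials have no common factor, which is the first part of (iv).

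Finally, $du=\omega+F_x\,dx+F_y\,dy$, and $F_y=0$ in $\A$. Over the \'etale locus $\Spec\A$ is smooth, and on each of its components either $F_x$ or $x$ vanishes identically. Thus $F_x\,dx=0$ there.
\end{proof}

\subsection{The equivariant cohomology}

The derivations $d_1,d_2\co R\to\I_2$ define two $R$-linear maps $\Omega^1_R\to\I_2$. Let $\omega_1,\omega_2\in\A\otimes_R\I_2$ be the images of $\omega$. They have degree $2h-1$.

\begin{theorem}\label{thm:equivariant}
The element $\omega_1\omega_2$ is divisible by $u$ in $\A\otimes_R\I_2$. The assignment $\alpha\mapsto\omega_1$, $\beta\mapsto\omega_2$, $\gamma\mapsto\omega_1\omega_2/u$ defines an isomorphism of $R$-algebras
\[
\Db(\A,u)\xrightarrow{\cong}\I_2\cong H^\ast_G(\Hom(\Z^2,G)_{\BONE})\,.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop:unfolding}(iii), $u$ is a unit in $\A[\Delta^{-1}]$. The three elements satisfy (\ref{eq:relations}), so they define a homomorphism $\rho\co\D\to\I_2[\Delta^{-1}]$. We examine it in codimension at most one.

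First invert $\Delta$. Then $\gamma$ can be eliminated from (\ref{eq:relations}), and $\D[\Delta^{-1}]$ is the exterior algebra on the components of $\alpha$ and $\beta$. Since $\ti\to\ti/W$ is \'etale here, $\I_2[\Delta^{-1}]$ is the exterior algebra on two copies of $\Omega^1_R[\Delta^{-1}]$. By (ii), $\rho[\Delta^{-1}]$ is an isomorphism.

Next let $p$ be a general point of a component of $\{\Delta=0\}$, and complete at $p$. By (iv), $\A$ becomes a product of $r$ copies of $\widehat R_p$, with $u=(u_1,\dots,u_r)$ and $\omega=(du_1,\dots,du_r)$. By (ii), the functions $u_i-u_i(p)$ are formal coordinates at $p$. A point $\tilde p\in\ti$ above $p$ lies on exactly one root hyperplane, and its stabilizer is generated by the corresponding reflection $s$. So the discriminant is smooth at $p$, with reduced equation the square of the root. By (iii), exactly one of the $u_i$ vanishes at $p$, say $u_1$, and it is a unit of $\widehat R_p$ times this square. Therefore $u_1=z^2$ with $s(z)=-z$, and $z,u_2,\dots,u_r$ give formal coordinates at $\tilde p$.

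The completion of $\I_2$ at $p$ is the algebra of $s$-invariant double forms in these coordinates. It is the tensor product of $r$ algebras which are free over $\widehat R_p$, with bases
\[
1,\ \ 2z\,d_1z,\ \ 2z\,d_2z,\ \ 4\,d_1z\,d_2z\qquad\text{and}\qquad 1,\ \ d_1u_i,\ \ d_2u_i,\ \ d_1u_i\,d_2u_i/u_i\quad(i\geqslant2)\,.
\]
Apart from $1$, these are exactly the components of $\omega_1$, $\omega_2$ and $\omega_1\omega_2/u$. Hence $\omega_1\omega_2/u$ has no pole at $p$, and $\rho$ identifies the completions of $\D$ and $\I_2$ at $p$.

Since $\A\otimes_R\I_2$ is free over $R$, it follows that $\omega_1\omega_2/u\in\A\otimes_R\I_2$. We obtain a homomorphism $\rho\co\Db\to\I_2$ which is an isomorphism in codimension at most one. It is graded if $\alpha,\beta,\gamma$ are given the degrees $2h-1$, $2h-1$, $2h-2$.

It remains to prove that $\Db$ is free, for then $\det\rho$ vanishes on no hypersurface and is a non-zero constant. The algebra $M_G$ is a complete intersection, so it is a Gorenstein point of $\HH$. It is zero above degree $2h-4$, so $u\in\m\A$. By (i), the pair $(\A_\m,u)$ is therefore pulled back from the universal pair of Theorem \ref{thm:flat} along a map $\OO\to R_\m$ which sends the closed point to $(M_G,0)$. By that theorem and Lemma \ref{lem:basechange},
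\begin{equation}\label{eq:fiber}
\Db/\m\Db=N(M_G)\,,
\end{equation}
and this has dimension $4^r$. By the graded Nakayama lemma, $\Db$ is generated by $4^r$ elements. Its rank is $4^r$, so it is free.
\end{proof}

In particular, the ideal of relations among the $3r$ generators of the equivariant cohomology is the saturation, with respect to $\Delta$, of the ideal generated by the $r$ components of $\alpha\beta-u\gamma$. Compare \cite{Gr} for the general linear groups.

\subsection{The cohomology ring}

We say that a class in $(H^\ast(G/T)\otimes H^i(T)\otimes H^j(T))^W$ has \emph{type} $(i,j)$.

\begin{theorem}\label{thm:main}
Let $G$ be a simple compact connected Lie group of rank $r$. There are isomorphisms of graded algebras
\[
H^\ast(\Hom(\Z^2,G)_{\BONE})\cong N(M_G)\cong\big(P_r(M_G)\otimes H^\ast(\Hom(\Z^2,SU(2)))^{\otimes r}\big)^{\Sigma_r}\,.
\]
For $p\in M_G$ the generators $p\otimes a$, $p\otimes b$ and $p\otimes c$ have types $(1,0)$, $(0,1)$ and $(1,1)$.
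\end{theorem}
\begin{proof}
The first isomorphism results from (\ref{eq:baird}), Theorem \ref{thm:equivariant} and (\ref{eq:fiber}). To check the degrees, identify $M_G$ with its dual by means of the projection $\eta\co M_G\to\C$ onto the socle, which lies in degree $2h-4$. Then $p\otimes a$ corresponds to $\eta(p\,\omega_1)$, which has degree $|p|+3$ and type $(1,0)$. The same holds for $b$, with type $(0,1)$. Likewise $p\otimes c$ has degree $|p|+(2h-2)-(2h-4)=|p|+2$ and type $(1,1)$.

For $G=SU(2)$ we have $M_G=\C$ and $N(M_G)=\C\oplus V$. The second isomorphism is now Lemma \ref{lem:partial}.
\end{proof}

\begin{corollary}
The cup length of $H^\ast(\Hom(\Z^2,G)_{\BONE})$ is $r$, and the image of the restriction map $H^\ast(G\times G)\to H^\ast(\Hom(\Z^2,G)_{\BONE})$ has dimension $3^r$.
\end{corollary}
\begin{proof}
As $P_r(M_G)$ is the regular representation, Lemma \ref{lem:partial} gives $\dim N_k(M_G)=3^k\binom rk$. The algebra is generated in word length one, so its cup length is $r$. By Solomon's theorem, the image of $H^\ast(G\times G)$ is generated by the components of $\omega_1$ and $\omega_2$. It is therefore obtained from the formula for $N(M_G)$ by replacing $V$ with the span of $a$ and $b$, and it has dimension $\sum_k2^k\binom rk$.
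\end{proof}

\begin{remark}
The second formula in Theorem \ref{thm:main} does not extend to commuting triples. By (\ref{eq:baird}) the third Betti number of $\Hom(\Z^3,SU(3))$ is $4$, whereas the formula would give $3$. The additional class comes from the cubic invariant of $W$.
\end{remark}

\section{Explicit computations} \label{sec:computations}

\subsection{Generators and relations in types $\mathsf A$, $\mathsf B$, $\mathsf C$ and $\mathsf G_2$}

\begin{corollary}\label{cor:presentation}
Suppose that $M_G=\C[x]/(x^r)$. For $v\in\{a,b,c\}$ let $v(z)=\sum_{i=1}^rv_iz^i$, where $v_i$ has degree $|v|+(i-1)|x|$. Then $H^\ast(\Hom(\Z^2,G)_{\BONE})$ is the free graded commutative algebra on the $a_i,b_i,c_i$, modulo the coefficients of $z^j$, $j>r$, in all monomials in $a(z)$, $b(z)$ and $c(z)$.
\end{corollary}
\begin{proof}
Put $v_i=x^{i-1}\otimes v$. Since $\delta_{(r)}$ is the Vandermonde determinant, $P_r(M_G)$ is the coinvariant algebra of $\Sigma_r$. By Lemma \ref{lem:partial}, $P_k(M_G)$ is the cohomology ring of the manifold of $k$-tuples of orthogonal lines in $\C^r$. Thus
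\[
P_k(M_G)=\C[x_1,\dots,x_k]/\big(\mathrm h_j(x_1,\dots,x_k)\mid j\geqslant 0,\ j+k>r\big)\,,
\]
and this also holds for $k>r$. Consider the span of all products $\mathrm h_j(x_I)\,g$, where $I\subseteq\{1,\dots,k\}$ is non-empty, $j+|I|>r$, and $g$ is a monomial in the variables outside $I$. This span lies in the displayed ideal and contains its generators. It is itself an ideal, because
\[
x_i\,\mathrm h_j(x_I)=\mathrm h_{j+1}(x_I)-\mathrm h_{j+1}(x_{I\setminus\{i\}})\qquad(i\in I)\,.
\]
Hence the kernel of $\Sym(M_G\otimes V)\to N(M_G)$ is generated by the elements $\mathrm h_j(x_1,\dots,x_k)\otimes v^1\otimes\dots\otimes v^k$ with $j+k>r$. Such an element is the coefficient of $z^{j+k}$ in $v^1(z)\cdots v^k(z)$.
\end{proof}

For $r=2$ this recovers the calculation of Takeda \cite{Takeda}. In every rank, the rings for $SU(r+1)$ and $Sp(r)$ differ only in their grading. By Theorem \ref{thm:main} the same is true of $Spin(8)$ and $F_4$, whose Milnor algebras are both isomorphic to $\C[x,y]/(x^2,y^2)$.

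\subsection{Poincar\'e polynomials}

We write $\langle\cdot,\cdot\rangle$ for the Hall inner product of symmetric functions. Note that $\widetilde H_{(r)}(q,t)$ does not depend on $t$.

\begin{theorem}\label{thm:macdonald}
Let $G$ be simple, with exponents $e_1,\dots,e_r$, and let $\mu$ be as in Table \ref{table:milnor}. Then
\begin{multline*}
\frac{\prod_{i=1}^r(1-q^{2e_i+2})}{|W|}\sum_{w\in W}\frac{\det(1+s_1w)\det(1+s_2w)}{\det(1-q^2w)}\\
=\sum_{i+j+k+l=r}(q^2s_1)^j(q^2s_2)^k(s_1s_2)^l\,\big\langle\widetilde H_\mu(q^{|x|},q^{|y|}),\ \mathrm h_i\mathrm e_j\mathrm e_k\mathrm h_l\big\rangle\,.
\end{multline*}
For $s_1=s_2=q$ this is the Poincar\'e polynomial of $\Hom(\Z^2,G)_{\BONE}$.
\end{theorem}
\begin{proof}
By Molien's formula the left hand side is the Hilbert series of $\I_2/\m\I_2$, where $q$ records the degree in $H^\ast(G/T)$ and $s_1,s_2$ record the type.

We claim that $P_r(M_G)\cong P_r(A_\mu)$ as graded representations of $\Sigma_r$. Outside types $\mathsf D_r$ and $\mathsf E_7$ we have $M_G=A_\mu$. In these two types, rescaling $y$ degenerates the defining ideal of $M_G$ to $(xy,y^2,x^{r-1})$ and to $(x^2y,y^2,x^5)$, respectively. This joins $M_G$ to $A_\mu$ by a curve in $\HH$ consisting of graded quotients. Along this curve the graded character of the bundle $\PP_r$ is constant, which proves the claim.

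By Theorem \ref{thm:haiman}, the graded Frobenius characteristic of $P_r(M_G)$ is therefore $\widetilde H_\mu(q^{|x|},q^{|y|})$. The summand of $(\C\oplus V)^{\otimes r}$ in which $1,a,b,c$ occur $i,j,k,l$ times has characteristic $\mathrm h_i\mathrm e_j\mathrm e_k\mathrm h_l$. The classes $a,b,c$ contribute the monomials $q^2s_1$, $q^2s_2$, $s_1s_2$, and the formula follows from Theorem \ref{thm:main}.
\end{proof}

\begin{example}
For $G_2$ the space $P_2(M_G)$ is the sum of the trivial representation in degree $0$ and the sign representation in degree $8$. The Poincar\'e polynomial is thus
\[
1+(1+q^8)(q^2+2q^3)+(q^4+2q^5+q^6)+q^8(2q^5+3q^6)\,.
\]
For $F_4$ we use the expansion in Schur functions
\[
\widetilde H_{(2,2)}(q,t)=\mathrm s_4+(q+t+qt)\,\mathrm s_{31}+(q^2+t^2)\,\mathrm s_{22}+qt(1+q+t)\,\mathrm s_{211}+q^2t^2\,\mathrm s_{1111}\,.
\]
The coefficient of $s_1^2s_2^2$ in the theorem shows that the spaces $(H^{4i}(G/T)\otimes H^2(T)\otimes H^2(T))^W$, for $i=0,\dots,12$, have dimensions $1,1,1,4,4,3,8,3,4,4,1,1,1$.
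\end{example}

\section{Application: homotopy groups and Whitehead products} \label{sec:homotopy}

In this section $G$ is simply--connected and simple. Then $\Hom(\Z^n,G)_{\BONE}$ is simply--connected by \cite[Theorem 1.1]{GPS}.

\subsection{The homotopy Lie algebra}

We recall some rational homotopy theory from \cite[Part IV]{FHT} and \cite{Berglund}. Let $N$ be the cohomology ring of a simply--connected formal finite complex $X$. Let $\LL(N)$ be the free graded Lie algebra on the dual of $N^{>0}$, with degrees lowered by one and with the differential dual to the multiplication. Then
\[
\pi_\ast(\Omega X)\otimes\C\cong H_\ast(\LL(N))\,,
\]
naturally for formal maps. This Lie algebra is graded by bracket length, and its part of length one is dual to the space of indecomposables of $N$. A word length grading of $N$ induces a further grading, which we call the \emph{weight}. If $N$ is a Koszul algebra, then the Lie algebra is generated in length one, and weight and length coincide. By Lemma \ref{lem:formal}, all this applies to $L_n(G)$.

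For $SU(2)$ the ring $\I_n$ is spanned by the monomials of even length in $\C[z]\otimes\Lambda(\theta_1,\dots,\theta_n)$, where $\theta_j=d_jz$. Hence
\[
N':=H^\ast(\Hom(\Z^n,SU(2)))
\]
is the second Veronese subalgebra of the Koszul algebra $\C[z]/(z^2)\otimes\Lambda(\theta_1,\dots,\theta_n)$. Veronese subalgebras of Koszul algebras are Koszul \cite[Chapter 3, \S2]{PP}. So $N'$ is Koszul, with generators $2z\theta_j$ and $4\theta_j\theta_l$ for $j<l$, and $L_n(SU(2))$ is its quadratic dual Lie algebra.

\begin{theorem}\label{thm:current}
For every $n\geqslant2$ there is a surjective homomorphism of Lie algebras
\[
\Psi\co L_n(G)\to L_n(SU(2))\otimes M_G\,.
\]
It preserves degrees if $\ell\otimes p$ is given degree $|\ell|+k(2h-4)-|p|$, where $k$ is the bracket length of $\ell$.
\end{theorem}
\begin{proof}
Let $\omega_j\in\A\otimes_R\I_n$ be the image of $\omega$ under $d_j$. After inverting $u$ and adjoining a square root of it, we can define a homomorphism on $\C[z]\otimes\Lambda(\theta_1,\dots,\theta_n)$ by $z\mapsto\sqrt u$ and $\theta_j\mapsto\omega_j/(2\sqrt u)$. It sends
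\[
z^2\mapsto u\,,\qquad 2z\theta_j\mapsto\omega_j\,,\qquad 4\theta_j\theta_l\mapsto\omega_j\omega_l/u\,.
\]
By Theorem \ref{thm:equivariant} these elements lie in $\A\otimes_R\I_n$. Since $u\in\m\A$, reduction modulo $\m$ gives a homomorphism of algebras
\[
\psi\co N'\to M_G\otimes N\,,\qquad N:=H^\ast(\Hom(\Z^n,G)_{\BONE})\,.
\]
It maps elements of positive degree into $M_G\otimes N^{>0}$, and it raises the degree of a product of $k$ generators by the even number $k(2h-4)$. Extend $\psi$ linearly over $M_G$ and apply $\LL$ with ground ring $M_G$. We obtain a map of differential Lie algebras $\LL(N)\otimes M_G\to\LL(N')\otimes M_G$. Let $\Psi$ be the map induced in homology by its restriction to $\LL(N)\otimes1$. The statement about degrees follows, since weight equals length in $L_n(SU(2))$.

The target of $\Psi$ is generated in length one, so it suffices to prove surjectivity in length one. Dually, we must show that the components of the elements $\omega_j$ and $\omega_j\omega_l/u$, $j<l$, are linearly independent modulo decomposables in $N$. The ring $N$ is graded by the $n$-tuple of degrees in $H^\ast(T)^{\otimes n}$, and components of different elements have different multidegrees. The classes with multidegree supported in $\{j,l\}$ form a retract of $N$ isomorphic to $H^\ast(\Hom(\Z^2,G))$. In this retract the independence follows from Theorem \ref{thm:main}, because $N_1(M_G)=M_G\otimes V$.
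\end{proof}

\begin{remark}
In the lowest degree the target of $\Psi$ is $\pi_2(\Hom(\Z^n,SU(2)))$ tensored with the socle of $M_G$. Its dimension is $\binom n2$, which is the rank of $\pi_2(\Hom(\Z^n,G)_{\BONE})$ found in \cite{AGG}. In higher degrees $\Psi$ need not be injective. For $n=r=2$ the relation $c_1^3=0$ of Corollary \ref{cor:presentation} does not follow from the quadratic ones, and it gives an element of length two and weight three in the kernel. Thus the theorem bounds the ranks of all the homotopy groups from below, but we do not obtain a closed formula for them.
\end{remark}

\subsection{Whitehead products}

By Solomon's theorem, the components of $\omega$ are exterior generators of $H^\ast(G)=\I_1/\m\I_1$. Evaluating $\omega\in M_G\otimes H^\ast(G)$ on Hurewicz images therefore defines a linear isomorphism
\[
\kappa\co\pi_\ast(G)\otimes\C\to M_G\,.
\]
It takes $\pi_{2h-1-d}(G)\otimes\C$ onto the part of $M_G$ of degree $d$.

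\begin{theorem}\label{thm:whitehead}
Let $\xi_j,\zeta_j\in\pi_\ast(G)\otimes\C$. Then $\sum_j[i_1\xi_j,i_2\zeta_j]=0$ in $\pi_\ast(\Hom(\Z^2,G))\otimes\C$ if and only if $\sum_j\kappa(\xi_j)\kappa(\zeta_j)=0$ in $M_G$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} the ring $N=H^\ast(\Hom(\Z^2,G))$ is graded by word length, and $\psi$ respects this grading. So $\Psi$ preserves weights. Since $N$ is generated by $N_1$, the weight two part of $L_2(G)$ is dual to the kernel of $\Sym^2(N_1)\to N_2$. The space $N_1$ has $r$ even and $2r$ odd basis elements, so this kernel has dimension
\[
\binom{r+1}2+2r^2+\binom{2r}2-9\binom r2=4r\,.
\]
The Lie algebra $L_2(SU(2))$ is free on the duals $a^\vee,b^\vee,c^\vee$, and its weight two part has basis $[a^\vee,b^\vee]$, $[a^\vee,c^\vee]$, $[b^\vee,c^\vee]$, $[c^\vee,c^\vee]$. Hence the surjection $\Psi$ is bijective in weight two.

The map $i_1^\ast\co N\to H^\ast(G)$ sends the components of $\alpha$ to those of $\omega$, and it kills those of $\beta$ and $\gamma$. It preserves word length, and the homotopy Lie algebra of $G$ is concentrated in weight one. By Lemma \ref{lem:formal}, the class of $i_1\xi$ in $L_2(G)$ thus has weight one, and $\Psi(i_1\xi)=a^\vee\otimes\kappa(\xi)$. In the same way $i_2\zeta$ has weight one, and $\Psi(i_2\zeta)=b^\vee\otimes\kappa(\zeta)$.

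As $\pi_\ast(G)\otimes\C$ lies in odd degrees, the Whitehead products in question agree with the brackets in $L_2(G)$ up to a common sign. Their sum has weight two, and its image under $\Psi$ is $\pm[a^\vee,b^\vee]\otimes\sum_j\kappa(\xi_j)\kappa(\zeta_j)$.
\end{proof}

Let $e=\kappa^{-1}(1)\in\pi_{2h-1}(G)\otimes\C$. By the theorem, the equation
\[
[i_1\xi,i_2\zeta]=[i_1(\xi\cdot\zeta),i_2e]
\]
has a unique solution $\xi\cdot\zeta$, and with this product $\pi_\ast(G)\otimes\C$ is the Milnor algebra. The Whitehead product is the obstruction to extending a map from a wedge of two spheres over their product, so the theorem has the following geometric form.

\begin{corollary}
Let $\xi\in\pi_p(G)$ and $\zeta\in\pi_q(G)$, with $p,q\geqslant 2$. There is a family of commuting pairs $\SS^p\times\SS^q\to\Hom(\Z^2,G)$ which restricts on the two axes to $k\,i_1\xi$ and $l\,i_2\zeta$ for some integers $k,l\neq0$ if and only if $\kappa(\xi)\kappa(\zeta)=0$.
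\end{corollary}

\begin{example}
For $E_8$, elements of infinite order in $\pi_{47}$, $\pi_{39}$ and $\pi_{15}$ correspond to non-zero multiples of $x$, $y$ and $x^2y$ in $\C[x,y]/(x^4,y^2)$. For such elements a family as in the corollary exists over $\SS^{39}\times\SS^{39}$, but not over $\SS^{47}\times\SS^{15}$.
\end{example}

\end{document}
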